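\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hitting times via first entrances]{Hitting-time distributions for random walks on the line via first entrances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the limit theorem of P\`ene, Saussol and Zweim\"uller for the time a recurrent random walk on the line needs to enter $(x-\eps,x+\eps)$. Stopping the walk at its first entrance shows that the Laplace transform of this time is asymptotically a quotient of two Green functions, and one Fourier estimate evaluates both. The method also extends their almost sure divergence rate from return times to hitting times of arbitrary points.
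\end{abstract}

\maketitle

\section{Introduction and results}

Let $X_1,X_2,\ldots$ be i.i.d.\ real random variables whose partial sums $S_n$, with $S_0:=0$, form a recurrent random walk. Suppose that there are constants $A_n>0$ for which $S_n/A_n$ tends in law to a stable variable $X$ of index $\alpha$, and that $\varphi(t):=\EE[e^{itX_1}]$ obeys Cram\'er's condition
\begin{equation}\label{cramer}
\limsup_{|t|\to\infty}|\varphi(t)|<1.
\end{equation}
These are the hypotheses of P\`ene, Saussol and Zweim\"uller \cite{PSZ}. As is well known, they imply that $1\le\alpha\le2$, that $(A_n)$ varies regularly with index $1/\alpha$, that $\sum_n1/A_n=\infty$, and that the continuous density $f_X$ of $X$ is positive at $0$.

Start the walk from a random point $S_0'$, independent of the jumps and with any law, and write $S_n':=S_0'+S_n$. For $x\in\RR$ and $\eps>0$ put
\[
\T_\eps^x:=\inf\{n\ge1:|S_n'-x|<\eps\},\qquad
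\Omega_x^*:=\{S_n'\ne x\ \ \forall n\ge1\},
\]
and let $\Omega^*:=\{S_n\ne0\ \ \forall n\ge1\}$. Off $\Omega_x^*$ the times $\T_\eps^x$ stay bounded as $\eps\to0$.

Both events have positive probability. Indeed, the law of $X_1$ has a nonatomic part, since otherwise $\varphi$ would be almost periodic, contradicting \eqref{cramer}. If $D$ is the countable set of all atoms of the $S_n$, $n\ge0$, then $\PP(\Omega_x^*)\ge\PP(x-S_1'\notin D)>0$, and $\Omega^*$ is a special case.

Define $\beta\in[2,\infty]$ by $1/\alpha+1/\beta=1$. The first result describes the size of $\T_\eps^x$ on a logarithmic scale.

\begin{theorem}\label{thm1}
For every $x\in\RR$,
\[
\lim_{\eps\to0}\frac{\log\T_\eps^x}{\log\eps}=-\beta
\qquad\text{a.s.\ on }\Omega_x^*.
\]
\end{theorem}

This is proved in \cite{PSZ} for $S_0'=x=0$. For other targets, only the lower bound on $\T_\eps^x$ is noted there.

Our real concern is the main result of \cite{PSZ}, which consists of the next two theorems. Let $G$ be the piecewise affine increasing bijection of $[0,\infty)$ with nodes $G(n)=\sum_{k=1}^n1/A_k$, $n\ge0$, and let $\gamma:=2f_X(0)\PP(\Omega^*)$.

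\begin{theorem}\label{thm2}
If $\alpha=1$, then for all $x\in\RR$ and $t>0$,
\[
\lim_{\eps\to0}\PP\bigl(\gamma\eps G(\T_\eps^x)\le t\bigm|\Omega_x^*\bigr)=\frac t{1+t}.
\]
\end{theorem}

For $\alpha>1$, let $\mathcal E$ and $\mathcal G_{1/\beta}$ be independent positive variables with $\Pr(\mathcal E>t)=e^{-t}$ and $\EE[e^{-\lambda\mathcal G_{1/\beta}}]=e^{-\lambda^{1/\beta}}$ for $t,\lambda>0$.

\begin{theorem}\label{thm3}
If $\alpha\in(1,2]$, then for all $x\in\RR$ and $t>0$,
\[
\lim_{\eps\to0}\PP\Bigl(\Gamma\Bigl(\frac1\beta\Bigr)\frac\gamma\beta\,\eps G(\T_\eps^x)\le t\Bigm|\Omega_x^*\Bigr)
=\Pr\bigl(\mathcal E\,\mathcal G_{1/\beta}^{1/\beta}\le t\bigr)
\]
and
\[
\lim_{\eps\to0}\PP\Bigl(\Bigl(\Gamma\Bigl(\frac1\beta\Bigr)\frac\gamma\beta\Bigr)^{\beta}
\frac{\T_\eps^x}{G^{-1}(1/\eps)}\le t\Bigm|\Omega_x^*\Bigr)
=\Pr\bigl(\mathcal E^\beta\mathcal G_{1/\beta}\le t\bigr).
\]
\end{theorem}

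\begin{coro}\label{cor}
If the jumps have mean $0$ and variance $1$ and satisfy \eqref{cramer}, then, given $\Omega_x^*$, the variables $2\PP(\Omega^*)\eps\sqrt{\T_\eps^x}$ tend in law to $\mathcal E/|\mathcal N|$, where $\mathcal N$ is standard Gaussian and independent of $\mathcal E$.
\end{coro}

The proof in \cite{PSZ}, which builds on the planar case \cite{PS}, decomposes paths at their \emph{last} visit to the target, as in \cite{DE}. It first treats an auxiliary walk started uniformly in the target, which is cut into cells of size $\eps^2$. For $\alpha>1$ it then establishes tightness, derives an integral equation for the limit points and solves it. A second round of estimates transfers the result to $\T_\eps^x$. The same limit laws have since been studied for infinite measure preserving systems, see \cite{PSZ2,Yassine,RZ,BT}, but we know of no other proof of Theorems~\ref{thm2} and~\ref{thm3}.

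All these steps can be avoided by decomposing at the \emph{first} visit. For $0<s\le1$ and a Borel set $B$, let
\[
U_s(B):=\sum_{n\ge1}s^n\,\PP(S_n\in B).
\]
The strong Markov property at $T:=\inf\{n\ge1:S_n\in B\}$ gives
\begin{equation}\label{entrance}
U_s(B)=\EE\bigl[s^T\bigl(1+U_s(B-S_T)\bigr)\bigr],
\end{equation}
where $s^T$, and with it the integrand, is read as $0$ on $\{T=\infty\}$. When $B$ is a short interval, $B-S_T$ is an interval of the same length containing $0$. We shall see that $U_s$ gives nearly the same mass to all such intervals. The entrance point $S_T$ therefore plays no role, and \eqref{entrance} can be solved for $\EE[s^T]$.

Identity \eqref{entrance} is the classical first-entrance formula, familiar from lattice walks \cite{Spitzer}. The idea of combining Karamata's theorem with a Green function that hardly depends on the starting point goes back to Darling and Kac \cite{DK}.

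We quote the following facts on regular variation from \cite[Sections 1.5, 1.7 and 1.9]{BGT}. We have $A_n=n^{1/\alpha+o(1)}$, $A_{n+1}/A_n\to1$, and Potter's bound $A_n/A_m\le C(n/m)^2$ for $n\ge m\ge1$. (The letter $C$ denotes constants which may change from line to line.) The function $G$ varies regularly with index $1/\beta$, and the Abelian half of Karamata's theorem gives
\begin{equation}\label{karamata}
g(e^{-1/N})\sim\Gamma(1+1/\beta)\,G(N)\quad\text{as }N\to\infty,
\qquad\text{where } g(s):=\sum_{n\ge1}\frac{s^n}{A_n}.
\end{equation}

The only other tool is a variant of the extension of Stone's local limit theorem \cite{Stone} used in \cite{Cheliotis,PSZ}. We prove it in full, by the usual Fourier and smoothing method of Gnedenko and Stone.

\begin{prop}\label{llt}
There are $\theta\in(0,1)$ and probability densities $p_n$ such that
\begin{equation}\label{approx}
\Bigl|\PP(S_n\in J)-\int_Jp_n\Bigr|\le C\theta^n
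\end{equation}
for all $n\ge1$ and all bounded intervals $J$, single points included, and
\begin{equation}\label{flat}
A_np_n(y)\to f_X(0)\quad\text{as }n\to\infty,\text{ locally uniformly in }y.
\end{equation}
Moreover,
\begin{equation}\label{lip}
|p_n(y)-p_n(0)|\le C(1+|y|)A_n^{-2}\qquad\forall n\ge1,\ y\in\RR.
\end{equation}
\end{prop}

Since $g(s)\to\infty$ as $s\uparrow1$, any finite number of its terms is negligible, and \eqref{flat} implies
\begin{equation}\label{sum}
\sum_{n\ge1}s^np_n(y)\sim f_X(0)\,g(s)\quad\text{as }s\uparrow1,\text{ locally uniformly in }y.
\end{equation}

The proof of Theorems~\ref{thm2} and~\ref{thm3} occupies Sections~\ref{secllt} and~\ref{seclaw}. It uses neither \eqref{lip} nor Section~\ref{secas}.

\section{Local estimates: Proof of Proposition~\ref{llt}}\label{secllt}

\begin{proof}[Proof of Proposition~\ref{llt}]
Let $\psi$ be the characteristic function of $X$. Then $|\psi(1)|<1$, and $\varphi(v/A_n)^n\to\psi(v)$ locally uniformly.

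(i) We first find $\delta,b>0$ such that
\begin{equation}\label{dom}
|\varphi(v/A_n)|^n\le e^{b(1-\sqrt{|v|})}\qquad\text{for }n\ge1,\ |v|\le\delta A_n.
\end{equation}
For $t\ne0$ let $m=m(t)$ be the least index with $A_m|t|\ge1$. As $t\to0$ we have $m\to\infty$ and $1\le A_m|t|<A_m/A_{m-1}\to1$, so that $|\varphi(t)|^m\to|\psi(1)|$. Hence there are $\delta,b_0>0$ with $A_m|t|\le2$ and $|\varphi(t)|^m\le e^{-b_0}$ whenever $0<|t|\le\delta$. If $1\le|v|\le\delta A_n$ and $t:=v/A_n$, then $n\ge m$, and
\[
|\varphi(t)|^n\le e^{-b_0n/m},\qquad |v|\le2A_n/A_m\le C(n/m)^2.
\]
This proves \eqref{dom}, the case $|v|<1$ being trivial.

(ii) If $|\varphi(t)|=1$, then $|\varphi(kt)|=1$ for all integers $k$. By \eqref{cramer} and continuity, there is thus some $\theta\in(0,1)$ with $|\varphi(t)|\le\theta^2$ for $|t|\ge\delta$. Let $Z$ be independent of the walk, with density $(1-|z|)^+$. Its characteristic function $\chi(t)=2(1-\cos t)/t^2$ is nonnegative and has integral $2\pi$. We take for $p_n$ the density of $S_n+\theta^nZ$,
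\[
p_n(y)=\frac1{2\pi}\int_\RR e^{-ity}\varphi(t)^n\chi(\theta^nt)\,dt.
\]
The range $|t|>\delta$ contributes at most $\theta^{2n}\theta^{-n}$ in modulus. Substituting $t=v/A_n$ in the rest, we get
\begin{equation}\label{fourier}
\Bigl|p_n(y)-\frac1{2\pi A_n}\int_{|v|\le\delta A_n}
e^{-ivy/A_n}\varphi(v/A_n)^n\chi(\theta^nv/A_n)\,dv\Bigr|\le\theta^n.
\end{equation}
For any bounded sequence $(y_n)$, \eqref{dom} and dominated convergence now give $A_np_n(y_n)\to\frac1{2\pi}\int\psi=f_X(0)$, which is \eqref{flat}. From \eqref{dom} and \eqref{fourier} we also see that $\sup_{n,y}p_n(y)<\infty$ and, since $|e^{-ivy/A_n}-1|\le|vy|/A_n$ and $\theta^n\le CA_n^{-2}$, that \eqref{lip} holds.

Finally, if exactly one of $S_n$ and $S_n+\theta^nZ$ lies in $J$, then the latter is within $\theta^n$ of an endpoint of $J$. This has probability at most $4\theta^n\sup p_n$, and \eqref{approx} follows.
\end{proof}

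\section{Almost sure rates: Proof of Theorem~\ref{thm1}}\label{secas}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Conditioning on $S_0'$ and translating $x$, we may assume that $S_0'=0$.

The lower bound is a Borel--Cantelli argument, as in \cite{PSZ}. Let $0<b<\beta$. By \eqref{approx} and \eqref{flat},
\[
\PP(|S_n-x|<n^{-1/b})\le C\bigl(n^{-1/b}/A_n+\theta^n\bigr),
\]
which is summable because $1/b+1/\alpha>1$. Therefore $c:=\inf_{n\ge1}n^{1/b}|S_n-x|$ is positive a.s.\ on $\Omega_x^*$, and there $\T_\eps^x\ge(c/\eps)^b$ for all $\eps$. Letting $b\uparrow\beta$ gives the lower bound, and settles the case $\alpha=1$.

For the upper bound, let $\alpha>1$, $b>\beta$, $0<\eps<1$ and $s:=\exp(-\eps^b)$. Since $\alpha\le2$, we have $A_n^{-2}\le Cn^{1/b-1}$, and so
\[
\sum_{n\ge1}s^nA_n^{-2}\le C\int_0^\infty e^{-\eps^bw}w^{1/b-1}\,dw=O(1/\eps).
\]
By \eqref{approx} and \eqref{lip}, uniformly over intervals $J$ of length $2\eps$ which contain $0$ or $x$,
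\[
U_s(J)=H_\eps+O(1),\qquad\text{where }H_\eps:=2\eps\sum_{n\ge1}s^np_n(0).
\]
For $B=(x-\eps,x+\eps)$, identity \eqref{entrance} thus reads $H_\eps\,\EE[1-s^{\T_\eps^x}]=O(1)$. According to \eqref{sum} and \eqref{karamata}, $H_\eps=\eps^{1-b/\beta+o(1)}$, whence
\[
\PP(\T_\eps^x>\eps^{-b})\le\frac{\EE[1-s^{\T_\eps^x}]}{1-e^{-1}}\le\eps^{b/\beta-1+o(1)}.
\]
This is summable along $\eps=2^{-k}$. By the Borel--Cantelli lemma and monotonicity in $\eps$, almost surely $\T_\eps^x\le(2/\eps)^b$ for all small $\eps$. Now let $b\downarrow\beta$.
\end{proof}

\section{Convergence in distribution: Proof of Theorems~\ref{thm2} and~\ref{thm3}}\label{seclaw}

The next two lemmas hold for all $\alpha\in[1,2]$. Fix $t,\lambda>0$ and set
\[
\kappa:=\gamma\,\Gamma(1+1/\beta),\qquad
N_\eps:=G^{-1}\Bigl(\frac t{\kappa\eps}\Bigr),\qquad
s=s_\eps:=e^{-\lambda/N_\eps}.
\]
As $\eps\to0$ we have $s\to1$ and, by \eqref{karamata} and regular variation of $G$,
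\begin{equation}\label{scale}
\gamma\eps\,g(s)\to a:=t\lambda^{-1/\beta}.
\end{equation}
Write $q:=\PP(\Omega^*)$ and $u(x):=U_1(\{x\})$. By \eqref{approx}, $u(x)$ is finite.

\begin{lem}\label{green}
Let $x\in\RR$. As $\eps\to0$, we have $U_s(J)\to u(x)+a/q$, uniformly over intervals $J$ of length $2\eps$ containing $x$.
\end{lem}

\begin{proof}
Choose any such interval $J_\eps$ for each $\eps$, and write
\[
U_s(J_\eps)=\sum_{n\ge1}s^n\Bigl(\PP(S_n\in J_\eps)-\int_{J_\eps}p_n\Bigr)
+\int_{J_\eps}\sum_{n\ge1}s^np_n.
\]
Since $\{x\}\subseteq J_\eps\subseteq[x-2\eps,x+2\eps]$, the $n$th term of the first sum tends to $\PP(S_n=x)$. By \eqref{approx} its modulus is at most $C\theta^n$, so this sum tends to $u(x)$. By \eqref{sum}, the last integral is equivalent to $2\eps f_X(0)g(s)=\gamma\eps g(s)/q$, which tends to $a/q$ by \eqref{scale}. As the choice of the $J_\eps$ was arbitrary, the convergence is uniform.
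\end{proof}

\begin{lem}\label{laplace}
For every $x\in\RR$ and every law of $S_0'$,
\[
\lim_{\eps\to0}\EE\bigl[e^{-\lambda\T_\eps^x/N_\eps}\bigm|\Omega_x^*\bigr]=\frac t{t+\lambda^{1/\beta}}.
\]
\end{lem}

\begin{proof}
Suppose first that $S_0'=0$. Identity \eqref{entrance} for $U_1$ and $B=\{x\}$ says that $u(x)=(1-\PP(\Omega_x^*))(1+u(0))$. The case $x=0$ gives $1+u(0)=1/q$, and hence $u(x)=(1-\PP(\Omega_x^*))/q$.

Next use \eqref{entrance} for $U_s$ and $B=(x-\eps,x+\eps)$. Lemma~\ref{green} applies to $B$ at the point $x$, and to all the intervals $B-S_T$ at the point $0$. Consequently,
\[
\EE[s^{\T_\eps^x}]\to\frac{u(x)+a/q}{1+u(0)+a/q}=\frac{1-\PP(\Omega_x^*)+a}{1+a},
\]
that is,
\begin{equation}\label{main}
\EE[1-s^{\T_\eps^x}]\to\frac{\PP(\Omega_x^*)}{1+a}.
\end{equation}
Starting from $y$ amounts to replacing $x$ by $x-y$. Integrating over $y$, bounded convergence extends \eqref{main} to any law of $S_0'$.

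Off $\Omega_x^*$ the times $\T_\eps^x$ stay bounded, so $1-s^{\T_\eps^x}\to0$ there. Thus \eqref{main} yields $\EE[s^{\T_\eps^x}\mid\Omega_x^*]\to a/(1+a)$, which is the assertion.
\end{proof}

To read off the theorems, put $W_\eps:=\T_\eps^x/N_\eps$ and observe that
\[
\{W_\eps\le1\}=\{\kappa\eps G(\T_\eps^x)\le t\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here $1/\beta=0$ and $\kappa=\gamma$, and the limit in Lemma~\ref{laplace} equals $t/(1+t)$ for every $\lambda>0$. From the inequalities
\[
e^{-\lambda w}-e^{-\lambda}\le\mathbf 1_{\{w\le1\}}\le e^{\lambda}e^{-\lambda w},\qquad w\in[0,\infty],
\]
we see that all limit points of $\PP(W_\eps\le1\mid\Omega_x^*)$ lie between $\frac t{1+t}-e^{-\lambda}$ and $e^\lambda\frac t{1+t}$. Let $\lambda\to\infty$ in the first bound and $\lambda\to0$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Now $\kappa=\Gamma(1/\beta)\gamma/\beta$. The variable $W:=\mathcal E^\beta\mathcal G_{1/\beta}$ has no atoms, and conditioning on $\mathcal E$ gives
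\[
\EE\bigl[e^{-\lambda W/t^\beta}\bigr]=\EE\bigl[e^{-\lambda^{1/\beta}\mathcal E/t}\bigr]=\frac t{t+\lambda^{1/\beta}}.
\]
By Lemma~\ref{laplace} and the continuity theorem for Laplace transforms, $W_\eps$ tends in law to $W/t^\beta$, given $\Omega_x^*$. In particular $\PP(W_\eps\le1\mid\Omega_x^*)\to\Pr(W^{1/\beta}\le t)$, which is the first claim. The choice $t=\kappa$, for which $N_\eps=G^{-1}(1/\eps)$, shows that $\kappa^\beta\T_\eps^x/G^{-1}(1/\eps)$ tends in conditional law to $W$. This is the second claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $A_n=\sqrt n$. Then $\beta=2$, $\kappa=q/\sqrt2$ and $G^{-1}(1/\eps)\sim1/(4\eps^2)$, while $\mathcal G_{1/2}$ has the law of $1/(2\mathcal N^2)$. By Theorem~\ref{thm3}, $2q^2\eps^2\T_\eps^x$ tends in conditional law to $\mathcal E^2/(2\mathcal N^2)$. Multiply by $2$ and take square roots.
\end{proof}

\end{document}
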